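\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Non-supersymmetric multi-center black holes\\[2mm]
repel at first order in $\alpha'$}

\vspace{1cm}

{\bf Abstract}
\end{center}
\begin{quotation}
{\small We compute the first $\alpha'$ correction to the static energy of any
number of extremal 4-charge black holes of the heterotic string in four
dimensions, at arbitrary positions. When the 5-brane and Kaluza-Klein monopole
charges have opposite signs, only the case of one center had been solved. We find
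that the correction is a manifestly negative integral of the two magnetic harmonic
functions, which reproduces the known mass shift for one center. For two or more
centers we prove, by means of a sum-of-squares identity, that the energy strictly
decreases when the configuration is dilated. In particular, two such black holes
repel at every distance. The energy always lies strictly between that of the
infinitely separated black holes and the mass of the single black hole with the
same total charges, in agreement with the Weak Gravity and Repulsive Force
Conjectures. We then show from the field equations that none of these multi-center
solutions admits a static extremal deformation at first order in $\alpha'$, in
contrast with what is known for the other relative sign.}
\end{quotation}

\tableofcontents

\section{Introduction}

In two-derivative supergravity, extremal black holes can be superposed at
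arbitrary positions, and they need not be supersymmetric for this to happen
\cite{GK,Bena}. Without supersymmetry nothing protects this balance of forces, so
its fate tells us something about the underlying theory of quantum gravity. The
Weak Gravity Conjecture (WGC) suggests that higher-derivative terms lower the mass
of extremal black holes \cite{AMNV,KMP}, and the Repulsive Force Conjecture (RFC)
suggests that they make them repel at long distance \cite{Palti,HRR}. To find out
what string theory does, one would like to know three things:

\begin{enumerate}
\item The corrected mass of a single extremal black hole.
\item The corrected energy of several of them, as a function of their positions.
\item Whether the static multi-center solutions survive the corrections.
\end{enumerate}

We review these questions in turn for the 4-charge black holes of the heterotic
string. The signs of their momentum, winding, solitonic 5-brane and Kaluza-Klein
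(KK) monopole charges will be denoted by $\beta_{+},\beta_{-},\beta_{0}$ and
$\beta$.

\begin{enumerate}
\item Cano, Ort\'{\i}n, Ruip\'erez and Zatti found the corrected single-center
solutions for all the signs \cite{CORZ}. The mass is not corrected if
$\beta=\beta_{0}$. If $\beta=-\beta_{0}$ it is shifted by a transcendental function
of the magnetic charges, which they checked to be negative. Non-extremal and
rotating relatives of these solutions were later constructed in
Refs.~\cite{Zatti,Ruiperez}.

Our first goal is to extend this mass formula to $N$ centers. For
$\beta=-\beta_{0}$ we will find
\begin{equation}
\label{eq:intro1}
\delta M=-\frac{\alpha'}{16\pi G_{N}^{(4)}}\int_{\mathbb{R}^{3}}d^{3}x\,
\frac{|\nabla\cZ_{0}|^{2}\,|\nabla\cH|^{2}}{(\cZ_{0}\cH)^{3}}\,,
\end{equation}
where $\cZ_{0}$ and $\cH$ are the harmonic functions of the 5-branes and of the KK
monopoles.

\item The force induced by higher-derivative terms has been computed in the
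long-distance limit \cite{KMP,CJLMT,EH}. It can have either sign in a general
effective theory, and its sign is not fixed by that of the mass shift
\cite{CJLMT,EH}. Multi-center solutions of four-derivative Einstein-Maxwell
theories have been analyzed in probe limits \cite{HuPang} and near one of the
horizons \cite{ARS}. We know of no earlier determination of the sign of the force
at finite separation between black holes of comparable size.

Our second goal is to prove that, for $N\geq2$ and arbitrary charges and positions,
the energy (\ref{eq:intro1}) strictly decreases when the configuration is dilated.
This leads to the sharp bounds
\begin{equation}
\label{eq:intro2}
\sum_{a}\delta m(q_{0}^{a},q^{a})\;<\;\delta M\;<\;
\delta m\Big(\sum_{a}q_{0}^{a},\sum_{a}q^{a}\Big)\;<\;0\,,
\end{equation}
where $\delta m$ is the single-center shift. The last of these inequalities is the
result of Ref.~\cite{CORZ}.

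\item For $\beta=\beta_{0}$, Ort\'{\i}n, Ruip\'erez and Zatti used the general
solution of Ref.~\cite{Chimento} to construct corrected multi-center black holes
\cite{ORZ} (see also Ref.~\cite{Cai} for the supersymmetric ones). The equilibrium
persists in that case, even without supersymmetry. They explicitly left the case
$\beta=-\beta_{0}$ open.

Our third goal is to settle it. We will show that, for $N\geq2$, the first-order
equations have no static solution, even under boundary conditions much weaker than
the regularity of the extremal horizons.
\end{enumerate}

Section~\ref{sec-action} fixes our conventions. In Section~\ref{sec-bh} we describe
the multi-center solutions, evaluate the corrected action on them and derive
Eq.~(\ref{eq:intro1}). Section~\ref{sec-forces} contains the proofs of the
repulsion, of the bounds and of the absence of static solutions. We comment on the
results and on their limitations in Section~\ref{sec-discussion}. The estimates of
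the boundary terms are collected in Appendix~\ref{app-boundary}.

\section{The heterotic effective action}
\label{sec-action}

We use the Bergshoeff-de Roo action \cite{BdR} with vanishing Yang-Mills fields.
Our signature is mostly plus and the Levi-Civita connection satisfies
$de^{A}+\omega^{A}{}_{B}\wedge e^{B}=0$. The conventions of Ref.~\cite{CORZ} are
recovered by reversing the signs of the metric and of the connections. With
$H^{(0)}=dB$, the torsionful connection, its curvature and its Chern-Simons 3-form
are
\begin{subequations}
\begin{align}
\Omega_{AB}&=\omega_{AB}-\tfrac12H^{(0)}_{CAB}\,e^{C}\,,\qquad
\mathcal{R}=d\Omega+\Omega\wedge\Omega\,,\\
\omega^{\rm L}&=d\Omega^{A}{}_{B}\wedge\Omega^{B}{}_{A}
+\tfrac23\,\Omega^{A}{}_{B}\wedge\Omega^{B}{}_{C}\wedge\Omega^{C}{}_{A}\,,
\end{align}
\end{subequations}
so that $d\omega^{\rm L}=-\mathcal{R}^{AB}\wedge\mathcal{R}_{AB}$. The action is
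\begin{equation}
\label{eq:action}
S=\frac{1}{16\pi G_{N}^{(10)}}\int d^{10}x\sqrt{-g}\,e^{-2\phi}
\left\{R+4(\partial\phi)^{2}-\tfrac1{12}H^{2}
+\frac{\alpha'}{8}|\mathcal{R}|^{2}\right\},
\end{equation}
where $H=H^{(0)}+\frac{\alpha'}{4}\omega^{\rm L}$ and
$|\mathcal{R}|^{2}=\mathcal{R}_{\mu\nu AB}\mathcal{R}^{\mu\nu AB}$. The asymptotic
value of the dilaton has been absorbed into $G_{N}^{(10)}$. We regard $S$ as a
functional of $\Phi=(e^{A},B,\phi)$ and expand it as
$S=\int dt\,(L_{0}+\alpha'L_{1})+\cO(\alpha'^{2})$, with
\begin{equation}
\label{eq:L1}
L_{1}=\frac{1}{16\pi G_{N}^{(10)}}\int d^{9}x\sqrt{-g}\,e^{-2\phi}
\left\{\tfrac18|\mathcal{R}|^{2}
-\tfrac1{24}H^{(0)\,\mu\nu\rho}\,\omega^{\rm L}_{\mu\nu\rho}\right\}.
\end{equation}

\section{4-charge, 4-dimensional multi-center black holes}
\label{sec-bh}

\subsection{10-dimensional form}

Let $x_{1},\ldots,x_{N}$ be distinct points of $\mathbb{R}^{3}$, and let
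$r_{a}=|x-x_{a}|$ and $r_{ab}=|x_{a}-x_{b}|$. The zeroth-order solutions are built
from the harmonic functions
\begin{equation}
\label{eq:harmonic}
\cZ_{0,\pm}=1+\sum_{a}\frac{q^{a}_{0,\pm}}{r_{a}}\,,\qquad
\cH=1+\sum_{a}\frac{q^{a}}{r_{a}}\,,
\end{equation}
in which all the coefficients are strictly positive. The symbols $\nabla$, $\Delta$
and $\star_{3}$ always refer to flat $\mathbb{R}^{3}$. The fields are
\cite{CT,CORZ,ORZ}
\begin{subequations}
\label{eq:solution}
\begin{align}
ds^{2}&=\frac{2}{\cZ_{-}}\,du\left(dt+\tfrac12\cZ_{+}du\right)
+\cZ_{0}\,d\sigma^{2}+d\vec y^{\,2}\,,\\
H^{(0)}&=\varepsilon\,d\cZ_{-}^{-1}\wedge dt\wedge du
+\beta_{0}\star_{3}d\cZ_{0}\wedge(dw+\chi)\,,\\
e^{-2\phi}&=\cZ_{-}/\cZ_{0}\,,
\end{align}
\end{subequations}
where $u=\beta_{+}z-t$, $\varepsilon=\beta_{+}\beta_{-}$ and $d\sigma^{2}$ is the
Gibbons-Hawking metric \cite{GH}
\begin{equation}
d\sigma^{2}=\cH^{-1}(dw+\chi)^{2}+\cH\,dx^{i}dx^{i}\,,\qquad
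d\chi=\beta\star_{3}d\cH\,.
\end{equation}
The coordinates $z$, $w$ and $\vec y\in\mathrm{T}^{4}$ are compact, and their
periods are the asymptotic lengths of the circles. Each $4\pi q^{a}$ is a multiple
of the period of $w$. The four signs $\beta_{\pm},\beta_{0},\beta=\pm1$ are common
to all the centers. We will work in the frame
\begin{equation}
\label{eq:frame}
\begin{aligned}
e^{+}&=\sqrt{\cZ_{+}/\cZ_{-}}\;du\,,&
e^{-}&=(\cZ_{+}\cZ_{-})^{-1/2}\left(dt+\tfrac12\cZ_{+}du\right),\\
e^{i}&=\sqrt{\cZ_{0}\cH}\;dx^{i}\,,&
e^{4}&=\sqrt{\cZ_{0}/\cH}\;(dw+\chi)\,,
\end{aligned}
\end{equation}
completed with the $d\vec y$, in which $\eta_{+-}=1$. The indices $m,n,\ldots$ run
over the transverse directions $1,\ldots,4$.

This frame is globally defined outside the horizons. The frame components of
$\Omega$, $H^{(0)}$ and $d\phi$ are linear combinations of the quantities
$(\cZ_{0}\cH)^{-1/2}\partial_{i}\log\cZ$, where $\cZ$ is any of the four harmonic
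functions. Hence they are bounded near the centers, together with their frame
derivatives, and they are $\cO(r^{-2})$ at infinity. In particular,
$\omega^{\rm L}$ is a globally defined 3-form which decays as $r^{-5}$.

\subsection{Supersymmetry}
\label{sec-susy}

The single-center solution is supersymmetric when $\beta_{+}=\beta_{-}$ and
$\beta=\beta_{0}$ \cite{CORZ}. We will need the geometric meaning of the second
condition. We orient the base with
$\vol_{\sigma}=\beta_{0}\cH\,d^{3}x\wedge(dw+\chi)$, so that the transverse part of
$H^{(0)}$ is $\star_{\sigma}d\cZ_{0}$. The three parallel 2-forms of the base,
\begin{equation}
J^{i}=(dw+\chi)\wedge dx^{i}-\tfrac12\beta\,\cH\,\epsilon_{ijk}\,dx^{j}\wedge dx^{k}\,,
\end{equation}
satisfy $J^{i}\wedge J^{j}=2\beta_{0}\beta\,\delta^{ij}\vol_{\sigma}$. They
trivialize the bundle $\Lambda^{+}$ of self-dual 2-forms if $\beta=\beta_{0}$, and
the bundle $\Lambda^{-}$ otherwise. Thus, the self-dual Weyl tensor of the base is
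\begin{equation}
\label{eq:Wplus}
W^{+}=\begin{cases}0&\text{if }\beta=\beta_{0}\,,\\
\mathrm{Riem}[\sigma]&\text{if }\beta=-\beta_{0}\,.\end{cases}
\end{equation}

\subsection{4-dimensional form}

After reduction on $\mathrm{T}^{6}$, the Einstein-frame metric is
\begin{equation}
ds_{E}^{2}=-(\cZ_{+}\cZ_{-}\cZ_{0}\cH)^{-1/2}dt^{2}
+(\cZ_{+}\cZ_{-}\cZ_{0}\cH)^{1/2}dx^{i}dx^{i}\,.
\end{equation}
It is static and has an extremal horizon of finite area at each $x_{a}$. From now
on we write $G$ for the 4-dimensional Newton constant
$G_{N}^{(4)}=G_{N}^{(10)}/\mathrm{Vol}(\mathrm{T}^{6})$. The mass
\begin{equation}
M_{0}=\frac{1}{4G}\sum_{a}\left(q_{+}^{a}+q_{-}^{a}+q_{0}^{a}+q^{a}\right)
\end{equation}
is additive in the charges and independent of the positions.

At first order in $\alpha'$ we have to say which charges are kept fixed. We fix the
conserved charges of each black hole. In particular, $q_{0}^{a}$ measures the flux
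of the closed form $dB=H-\frac{\alpha'}{4}\omega^{\rm L}$ around $x_{a}$, in the
frame (\ref{eq:frame}). Since $\omega^{\rm L}$ has no flux at infinity, these fluxes
add up to the asymptotic charge. For $N=1$ our $q_{\pm},q_{0},q$ are therefore the
parameters called $\hat q_{\pm},\hat q_{0h},q$ in Ref.~\cite{CORZ}.

\subsection{$\alpha'$ corrections to the action}

We now evaluate $L_{1}$ on (\ref{eq:solution}). The components of $\Omega$ with at
least one light-cone index are
\begin{subequations}
\begin{align}
\Omega_{+-}&=\tfrac12\,d\log\left(\cZ_{+}\cZ_{-}^{-\varepsilon}\right),\\
\Omega_{+m}&=\tfrac12\,\partial_{m}\log\cZ_{+}\,e^{+}
-\tfrac12(1-\varepsilon)\,\partial_{m}\log\cZ_{-}\,e^{-}\,,\\
\Omega_{-m}&=-\tfrac12(1+\varepsilon)\,\partial_{m}\log\cZ_{-}\,e^{+}\,,
\end{align}
\end{subequations}
where $\partial_{m}$ is the vector dual to $e^{m}$. None of them contributes to
$\omega^{\rm L}$ or to $|\mathcal{R}|^{2}$. Indeed, since all the Lorentz indices
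are contracted, each term contains as many factors of $\Omega_{+m}$ as of
$\Omega_{-m}$. If $\varepsilon=-1$, then $\Omega_{-m}=0$. If $\varepsilon=+1$, both
are proportional to $du$, which is closed, null and orthogonal to the transverse
1-forms. The remaining terms in $\Omega_{+-}$ vanish because this 1-form is exact.

We are left with $\Omega_{mn}$. Let $\sigma_{m}=\cZ_{0}^{-1/2}e_{m}$ be the frame of
the base and $d\log\cZ_{0}=f_{m}\sigma_{m}$. Then
\begin{equation}
\Omega_{mn}=\omega_{mn}[\sigma]
+\tfrac12\left(P_{mn}+\tfrac12\epsilon_{mnpq}P_{pq}\right),\qquad
P_{mn}=f_{n}\sigma_{m}-f_{m}\sigma_{n}\,.
\end{equation}
Now, $\omega_{mn}[\sigma]+P_{mn}$ is the Levi-Civita connection of
$\cZ_{0}^{2}d\sigma^{2}$. Thus $\Omega$ is the Levi-Civita connection of
$d\sigma^{2}$ on $\Lambda^{-}$, and that of $\cZ_{0}^{2}d\sigma^{2}$ on
$\Lambda^{+}$. For a flat base this is the familiar instanton of the 5-brane
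\cite{CHS}.

We use the following standard fact \cite{AHS}. On an oriented Riemannian
4-manifold, the self-dual part of the curvature 2-form of $\Lambda^{-}$ is given by
the trace-free Ricci tensor, and the self-dual part of the curvature 2-form of
$\Lambda^{+}$ is given by $W^{+}$ plus a multiple of the scalar curvature. Here
$d\sigma^{2}$ is Ricci-flat. The scalar curvature of $\cZ_{0}^{2}d\sigma^{2}$ is
$-6\cZ_{0}^{-3}\nabla_{\sigma}^{2}\cZ_{0}=0$, and $W^{+}$ is conformally invariant.
Splitting $\mathcal{R}=\mathcal{R}^{+}+\mathcal{R}^{-}$ according to its duality as
a 2-form, we conclude that
\begin{equation}
\label{eq:Rplus}
|\mathcal{R}^{+}|^{2}=|W^{+}|^{2}\equiv W^{+}_{mnpq}W^{+\,mnpq}\,.
\end{equation}
From here on the norms are taken with $d\sigma^{2}$, which we may do because
$|\mathcal{R}^{\pm}|^{2}\vol$ is conformally invariant in four dimensions.

The measure $\sqrt{-g}\,e^{-2\phi}$ equals $\cZ_{0}^{-1}$ times the volume element
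of $\cZ_{0}d\sigma^{2}$. The Hodge dual of $\star_{\sigma}d\cZ_{0}$ in this last
metric is $-\cZ_{0}^{-1}d\cZ_{0}$. The integrand of (\ref{eq:L1}), per unit volume
of $z$ and $\vec y$, is therefore the 4-form
\begin{equation}
\mathcal{L}_{1}=\frac{|\mathcal{R}^{+}|^{2}+|\mathcal{R}^{-}|^{2}}{8\cZ_{0}}\,
\vol_{\sigma}+\tfrac14\,d\cZ_{0}^{-1}\wedge\omega^{\rm L}\,.
\end{equation}
Since
$d\omega^{\rm L}=-\tfrac12(|\mathcal{R}^{+}|^{2}-|\mathcal{R}^{-}|^{2})\vol_{\sigma}$,
the terms in $\mathcal{R}^{-}$ cancel after an integration by parts, as in the
Bogomol'nyi rearrangements of the heterotic action \cite{CCDL}. Using
(\ref{eq:Rplus}), we obtain
\begin{equation}
\label{eq:local}
\mathcal{L}_{1}=\frac{|W^{+}|^{2}}{4\cZ_{0}}\,\vol_{\sigma}
+\tfrac14\,d\left(\frac{\omega^{\rm L}}{\cZ_{0}}\right).
\end{equation}
This local identity holds for any Ricci-flat base and any positive harmonic
$\cZ_{0}$. The functions $\cZ_{\pm}$ and the sign $\varepsilon$ have dropped out.

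For the functions (\ref{eq:harmonic}) the exact term integrates to zero. At
infinity $\omega^{\rm L}=\cO(r^{-5})$, and near $x_{a}$ the flux of
$\omega^{\rm L}$ is bounded while $\cZ_{0}^{-1}=\cO(r_{a})$.

\subsection{$\alpha'$-corrected energy}
\label{sec-energy}

The first-order shift of the mass of an extremal black hole, at fixed charges and
moduli, is minus the correction to the Lagrangian evaluated on the uncorrected
solution \cite{RS,EH}. For $N$ centers the same quantity is the potential term in
the effective Lagrangian for the positions. We therefore define the static energy
as $M_{0}+\delta M$, with
\begin{equation}
\label{eq:defM}
\delta M\equiv-\alpha'L_{1}
=-\frac{\alpha'}{64\pi G}\int d^{3}x\,\frac{\cH\,|W^{+}|^{2}}{\cZ_{0}}\,.
\end{equation}
In Section~\ref{sec-nogo} we will derive from the field equations that the gradient
of $\delta M$ is the external force needed to hold the black holes at rest.

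\subsubsection{Case 1: $\beta=\beta_{0}$}

By (\ref{eq:Wplus}), $\delta M=0$ for all positions and both values of
$\varepsilon$. This agrees with the uncorrected mass found in Ref.~\cite{CORZ} and
with the equilibrium found in Ref.~\cite{ORZ}.

\subsubsection{Case 2: $\beta=-\beta_{0}$}

For two vectors $p,k$ and a positive harmonic function $F$ on $\mathbb{R}^{3}$ we
define the symmetric traceless tensors
\begin{equation}
(p\odot k)_{ij}=\tfrac32(p_{i}k_{j}+p_{j}k_{i})-(p\cdot k)\,\delta_{ij}\,,\qquad
\sK[F]=F\,\nabla\nabla F-\nabla F\odot\nabla F\,.
\end{equation}
We have $\Delta F^{-1}=2|\nabla F|^{2}/F^{3}$ and
$\Delta|\nabla F|^{2}=2|\nabla\nabla F|^{2}$, and hence
\begin{equation}
\label{eq:bilaplacian}
\Delta\Delta F^{-1}
=\frac{4}{F^{5}}\Big(F^{2}|\nabla\nabla F|^{2}
-6F\,\partial_{i}\partial_{j}F\,\partial_{i}F\,\partial_{j}F+6|\nabla F|^{4}\Big)
=\frac{4\,|\sK[F]|^{2}}{F^{5}}\,.
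\end{equation}
The curvature of the Gibbons-Hawking metric is half-flat, with frame components
$R_{i4j4}=\sK[\cH]_{ij}/(2\cH^{3})$. Therefore
$|W^{+}|^{2}=16R_{i4j4}R_{i4j4}=\cH^{-1}\Delta\Delta\cH^{-1}$, and
\begin{equation}
\delta M=-\frac{\alpha'}{64\pi G}\int d^{3}x\,\cZ_{0}^{-1}\Delta\Delta\cH^{-1}
=-\frac{\alpha'}{64\pi G}\int d^{3}x\,\Delta\cZ_{0}^{-1}\,\Delta\cH^{-1}\,.
\end{equation}
The integrals are taken over the complement of the centers. In the second step the
fluxes through small spheres are $\cO(r_{a})$, because $\cZ_{0}^{-1}=\cO(r_{a})$
and $\Delta\cH^{-1}=\cO(r_{a}^{-1})$. The flux at infinity vanishes too. We arrive
at our first result:
\begin{equation}
\label{eq:main}
\boxed{\;\delta M=-\frac{\alpha'}{16\pi G}\int d^{3}x\,
\frac{|\nabla\cZ_{0}|^{2}\,|\nabla\cH|^{2}}{(\cZ_{0}\cH)^{3}}\;<\;0\,.\;}
\end{equation}
This expression is symmetric under $\cZ_{0}\leftrightarrow\cH$, as T~duality along
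$w$ requires. The symmetry was not used in the derivation and is not visible in
(\ref{eq:defM}).

\subsubsection{Case 2-1: $\beta=-\beta_{0}$ and $N=1$}

For a single center (\ref{eq:main}) becomes
\begin{equation}
\label{eq:single}
\begin{aligned}
\delta m(q_{0},q)&=-\frac{\alpha'}{4G}\int_{0}^{\infty}
\frac{q_{0}^{2}q^{2}\,dr}{(r+q_{0})^{3}(r+q)^{3}}\\[1mm]
&=-\frac{\alpha'}{8G}\,
\frac{(q_{0}^{2}-q^{2})(q_{0}^{2}+q^{2}-8q_{0}q)
+12q_{0}^{2}q^{2}\log(q_{0}/q)}{(q_{0}-q)^{5}}\,,
\end{aligned}
\end{equation}
with $\delta m(q,q)=-\alpha'/(20Gq)$. This is, including the normalization, the
shift that Ref.~\cite{CORZ} read off from the asymptotics of the explicit corrected
metric. The first line makes its sign and its smoothness at $q_{0}=q$ evident.

\section{$\alpha'$-corrected forces}
\label{sec-forces}

Throughout this section $\beta=-\beta_{0}$ and $N\geq2$. We fix the charges and a
configuration $\{x_{a}\}$, and we denote by $\delta M(\lambda)$ the energy shift of
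the dilated configuration $\{\lambda x_{a}\}$, $\lambda>0$.

\subsection{An identity for two harmonic functions}
\label{sec-identity}

Let $U=\cZ_{0}-1$ and $V=\cH-1$ be the potentials of the undilated configuration,
and set
\begin{equation}
X=\lambda+U\,,\qquad Y=\lambda+V\,,\qquad
d\mu=\frac{|\nabla U|^{2}|\nabla V|^{2}}{X^{3}Y^{3}}\,d^{3}x\,.
\end{equation}
Rescaling the integration variable in (\ref{eq:main}) gives
\begin{equation}
\delta M(\lambda)=-\frac{\alpha'}{16\pi G}\,I(\lambda)\,,\qquad
I(\lambda)=\lambda\int d\mu\,.
\end{equation}
We may differentiate under the integral sign, and we find
\begin{equation}
\label{eq:second}
\tfrac12(\lambda I)''=\int d\mu\left[1-\frac{6\lambda}{X}-\frac{6\lambda}{Y}
+\frac{6\lambda^{2}}{X^{2}}+\frac{9\lambda^{2}}{XY}
+\frac{6\lambda^{2}}{Y^{2}}\right].
\end{equation}
The bracket has no definite sign. Nevertheless, writing $\sK=\sK[Y]$, we claim that
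\begin{equation}
\label{eq:squares}
\boxed{\;\tfrac12(\lambda I)''=\int\frac{d^{3}x}{X^{3}Y^{5}}
\Big\{\big|U\sK-\lambda\,\nabla U\odot\nabla V\big|^{2}
+\tfrac32\lambda^{2}\,|\nabla U\times\nabla V|^{2}\Big\}\,.\;}
\end{equation}

To prove it we expand the square. Since
$|p\odot k|^{2}=\tfrac92|p|^{2}|k|^{2}+\tfrac32(p\cdot k)^{2}$ and $\sK$ is
traceless, the expression in braces equals
\begin{equation}
\label{eq:three}
U^{2}|\sK|^{2}-6\lambda U\,\sK_{ij}\,\partial_{i}U\,\partial_{j}V
+6\lambda^{2}|\nabla U|^{2}|\nabla V|^{2}\,.
\end{equation}
For the first term we use (\ref{eq:bilaplacian}) and
$U^{2}/X^{3}=X^{-1}-2\lambda X^{-2}+\lambda^{2}X^{-3}$, and we integrate by parts
twice:
\begin{equation}
\label{eq:t1}
\int d^{3}x\,\frac{U^{2}|\sK|^{2}}{X^{3}Y^{5}}
=\frac14\int d^{3}x\,\Delta\!\left(\frac{U^{2}}{X^{3}}\right)\Delta Y^{-1}
=\int d\mu\left[1-\frac{6\lambda}{X}+\frac{6\lambda^{2}}{X^{2}}\right].
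\end{equation}
For the second term we observe that
\begin{equation}
\sK_{ij}\partial_{j}V=\tfrac12Y\partial_{i}|\nabla V|^{2}
-2|\nabla V|^{2}\partial_{i}V
=\tfrac12Y^{5}\,\partial_{i}\!\left(\frac{|\nabla V|^{2}}{Y^{4}}\right).
\end{equation}
One integration by parts, with $U/X^{3}=X^{-2}-\lambda X^{-3}$, then gives
\begin{equation}
\label{eq:t2}
\begin{aligned}
-6\lambda\int d^{3}x\,\frac{U\,\sK_{ij}\partial_{i}U\partial_{j}V}{X^{3}Y^{5}}
&=3\lambda\int d^{3}x\,\frac{|\nabla V|^{2}}{Y^{4}}\,
\nabla\cdot\left(\frac{U\,\nabla U}{X^{3}}\right)\\
&=\int d\mu\left[-\frac{6\lambda}{Y}+\frac{9\lambda^{2}}{XY}\right].
\end{aligned}
\end{equation}
The fluxes through small spheres around the centers are $\cO(r_{a})$ in
(\ref{eq:t1}) and $\cO(r_{a}^{2})$ in (\ref{eq:t2}), and those at infinity vanish.
The third term of (\ref{eq:three}) contributes $\int d\mu\,6\lambda^{2}/Y^{2}$. The
three contributions add up to (\ref{eq:second}), which proves (\ref{eq:squares}).

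The integrand of (\ref{eq:squares}) vanishes identically for one center, but not
for $N\geq2$. To see this, let $n$ be the unit radial vector at $x_{a}$ and write
$V=q^{a}/r_{a}+c^{a}+\cO(r_{a})$, where $c^{a}=\sum_{b\neq a}q^{b}/r_{ab}>0$. Then
$\sK=(\lambda+c^{a})\,q^{a}\,n\odot n/r_{a}^{3}+\cO(r_{a}^{-2})$, and
\begin{equation}
U\sK-\lambda\,\nabla U\odot\nabla V
=c^{a}q_{0}^{a}q^{a}\,\frac{n\odot n}{r_{a}^{4}}+\cO(r_{a}^{-3})\,,
\end{equation}
which is not zero near $x_{a}$. Therefore
\begin{equation}
\label{eq:convex}
(\lambda I)''>0\qquad\text{for all }\lambda>0\,.
\end{equation}

When $U=V$, the tensor that is squared in (\ref{eq:squares}) is proportional to the
trace-free Hessian of $U^{-2}$. The identity is then a weighted form of the
monotonicity of $s^{-4}\int_{U=s}|\nabla U|^{3}$, which belongs to the family of
formulas of Colding, Colding-Minicozzi and Agostiniani-Mazzieri
\cite{Colding,CM,AM}. Black holes with different charge ratios require two
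independent potentials, and we have not found that case in the literature.

\subsection{Small and large separations}
\label{sec-limits}

We first need a bound that is uniform in the positions. Let $Q_{0}=\sum q_{0}^{a}$,
$Q=\sum q^{a}$ and $\rho=\min_{a}r_{a}$. For any configuration we have
$U\leq Q_{0}/\rho$ and
$|\nabla U|\leq\sum_{a}q_{0}^{a}/r_{a}^{2}\leq U^{2}/\min_{a}q_{0}^{a}$, and
similarly for $V$. Since $s^{4}/(1+s)^{3}$ is increasing,
\begin{equation}
\label{eq:dominate}
\frac{|\nabla\cZ_{0}|^{2}|\nabla\cH|^{2}}{(\cZ_{0}\cH)^{3}}
\leq\gamma(\rho)\leq\sum_{a}\gamma(r_{a})\,,\qquad
\gamma(r)=\frac{C}{r^{2}(r+Q_{0})^{3}(r+Q)^{3}}\,,
\end{equation}
where $C$ depends only on the charges. The function $\gamma$ is integrable on
$\mathbb{R}^{3}$.

As the centers merge, the left-hand side of (\ref{eq:dominate}) converges
pointwise, and the sum on the right converges both pointwise and in $L^{1}$. By
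dominated convergence,
\begin{equation}
\label{eq:small}
\lim_{\lambda\to0}\delta M(\lambda)=\delta m(Q_{0},Q)\,.
\end{equation}

For large $\lambda$ we surround each center by a ball of radius
$\frac{\lambda}{2}\min r_{ab}$. By (\ref{eq:dominate}), the region outside these
balls contributes $\cO(\lambda^{-5})$. Inside the $a$th ball, with $r$ the distance
to its center,
\begin{equation}
\cH=1+\frac{c^{a}}{\lambda}+\frac{q^{a}}{r}
+\cO\!\left(\frac{r}{\lambda^{2}}\right),\qquad
\nabla\cH=\nabla\frac{q^{a}}{r}+\cO(\lambda^{-2})\,.
\end{equation}
The same holds for $\cZ_{0}$ with $c_{0}^{a}=\sum_{b\neq a}q_{0}^{b}/r_{ab}$.
Dropping the remainders changes the integrand by a relative amount
$\cO((r+r^{2})/\lambda^{2})$, and $(r+r^{2})\gamma(r)$ is integrable. Hence
\begin{equation}
\delta M(\lambda)=-\frac{\alpha'}{4G}\sum_{a}\int_{0}^{\infty}
\frac{(q_{0}^{a}q^{a})^{2}\,dr}
{[(1+c_{0}^{a}/\lambda)r+q_{0}^{a}]^{3}\,[(1+c^{a}/\lambda)r+q^{a}]^{3}}
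+\cO(\lambda^{-2})\,.
\end{equation}
Expanding in $1/\lambda$, we obtain
\begin{equation}
\label{eq:large}
\delta M(\lambda)=\sum_{a}\delta m(q_{0}^{a},q^{a})+\frac{\kappa}{\lambda}
+\cO(\lambda^{-2})\,,\qquad
\kappa=\sum_{a<b}\frac{k_{ab}+k_{ba}}{r_{ab}}\,,
\end{equation}
with the positive coefficients
\begin{equation}
\label{eq:kab}
k_{ab}=\frac{3\alpha'}{4G}\int_{0}^{\infty}
\frac{(q_{0}^{a}q^{a})^{2}\,r\,dr}{(r+q_{0}^{a})^{3}(r+q^{a})^{3}}
\left[\frac{q_{0}^{b}}{r+q_{0}^{a}}+\frac{q^{b}}{r+q^{a}}\right].
\end{equation}

These coefficients can be checked independently. Take two identical black holes
with $q_{\pm}=q_{0}=q$. They have mass $q/G$ and no scalar charges at zeroth order.
At first order their long-range potential must then come from the change in
Newton's term alone,
\begin{equation}
-\frac{2G\,(q/G)\,\delta m(q,q)}{r_{12}}=\frac{\alpha'}{10\,G\,r_{12}}\,.
\end{equation}
Eq.~(\ref{eq:kab}) gives $k_{12}=k_{21}=\alpha'/(20G)$, in agreement with this.

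\subsection{Repulsion and bounds on the energy}

Consider the function
\begin{equation}
\mathcal{W}(\lambda)=-\lambda^{2}\,\frac{d\,\delta M}{d\lambda}
=\frac{d\,\delta M}{d(1/\lambda)}=\frac{\alpha'}{16\pi G}\,\lambda^{2}I'\,.
\end{equation}
It is strictly increasing, because $(\lambda^{2}I')'=\lambda(\lambda I)''>0$. Its
limits are easily found. The function $h=\lambda I$ is convex, and $h/\lambda$ has a
finite limit at $\lambda=0$ by (\ref{eq:small}). Hence $h'$ is bounded near $0$, and
$\lambda^{2}I'=\lambda h'-h\to0$. At the other end $\mathcal{W}$, being monotonic,
tends to the derivative of $\delta M$ with respect to $1/\lambda$ at $1/\lambda=0$.
This derivative is $\kappa$, by (\ref{eq:large}). Thus $0<\mathcal{W}<\kappa$.

We have shown that \emph{for every $N\geq2$, all positive charges and all
positions, $\delta M(\lambda)$ is strictly decreasing in $\lambda$ and strictly
concave in $1/\lambda$}. In terms of the forces
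$F_{a}=-\partial\,\delta M/\partial x_{a}$, the value $\lambda=1$ gives
\begin{equation}
\label{eq:virial}
\boxed{\;0\;<\;\sum_{a}x_{a}\cdot F_{a}\;<\;
\sum_{a<b}\frac{k_{ab}+k_{ba}}{r_{ab}}\,.\;}
\end{equation}
For $N=2$ the energy depends only on $r_{12}$. The force $F$ is then repulsive at
every distance, and $r_{12}^{2}F$ grows monotonically from $0$ to $k_{12}+k_{21}$.

Combining the monotonicity with (\ref{eq:small}) and (\ref{eq:large}), we find that
every configuration satisfies
\begin{equation}
\label{eq:bounds}
\boxed{\;\sum_{a}\delta m(q_{0}^{a},q^{a})\;<\;\delta M\;<\;
\delta m(Q_{0},Q)\,.\;}
\end{equation}
Both bounds are sharp, since they are approached as $\lambda\to\infty$ and as
$\lambda\to0$.

\subsection{Absence of static solutions}
\label{sec-nogo}

It remains to connect $\delta M$ with the field equations. Let $E_{0}+\alpha'E_{1}$
be the Euler-Lagrange expressions of (\ref{eq:action}), and let $\Phi_{0}$ be one of
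the solutions (\ref{eq:solution}). We allow for an external agent, described by a
term $\alpha'\mathcal{J}\cdot\Phi$ in the Lagrangian density, where $\mathcal{J}$ is
time-independent and has compact spatial support outside the horizons. The field
$\Phi_{0}+\alpha'\Phi_{1}$ is a solution to first order if
\begin{equation}
\label{eq:linear}
E_{0}'[\Phi_{1}]+E_{1}(\Phi_{0})+\mathcal{J}=0\,,
\end{equation}
where $E_{0}'$ is the linearization of $E_{0}$ around $\Phi_{0}$.

We make no ansatz for $\Phi_{1}$. We call it \emph{admissible} if it satisfies the
following conditions, in which components and derivatives refer to the frame
(\ref{eq:frame}):
\begin{enumerate}
\item It is time-independent, smooth and globally defined outside the horizons.
\item Its components and their first derivatives are $o(r_{a}^{-2})$ at each
center.
\item At infinity its components are bounded and their first derivatives tend to
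zero.
\end{enumerate}
The first condition fixes the magnetic charges. This loses nothing, because an
$\cO(\alpha')$ change of the $q_{0}^{a}$ can be absorbed into $\Phi_{0}$. The second
is much weaker than regularity of the extremal horizons. It allows bounded and
logarithmic corrections, and also $\cO(\alpha')$ displacements of the centers, which
behave as $r_{a}^{-1}$.

Now move the centers along smooth curves $x_{a}(s)$ at fixed charges. This gives a
family $\Phi_{0}(s)$ of zeroth-order solutions, whose tangent $\xi=d\Phi_{0}/ds$
satisfies $E_{0}'[\xi]=0$. The first variation of $L_{1}$ and the symmetry of the
second variation of $L_{0}$ give the local identities
\begin{subequations}
\label{eq:green}
\begin{align}
\xi\cdot E_{1}(\Phi_{0})&=\frac{d\ell_{1}}{ds}
-\partial_{\mu}\theta_{1}^{\mu}(\xi)\,,\\
\xi\cdot E_{0}'[\Phi_{1}]&=\Phi_{1}\cdot E_{0}'[\xi]
+\partial_{\mu}\varpi^{\mu}(\xi,\Phi_{1})\,.
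\end{align}
\end{subequations}
Here $\ell_{1}$ is the Lagrangian density of $L_{1}$, $\theta_{1}$ is the boundary
term of its variation, and $\varpi$ is the symplectic current of the two-derivative
theory \cite{LeeWald}.

In Appendix~\ref{app-boundary} we choose a gauge for $\xi$ and show that the fluxes
of $\theta_{1}$ and $\varpi$ vanish at the horizons and at infinity for every
admissible $\Phi_{1}$. We contract (\ref{eq:linear}) with $\xi$, integrate over a
slice of constant $t$ and use (\ref{eq:green}) and (\ref{eq:defM}). The unknown
$\Phi_{1}$ drops out, and we are left with
\begin{equation}
\label{eq:work}
\alpha'\int d^{9}x\;\xi\cdot\mathcal{J}=\frac{d\,\delta M}{ds}\,.
\end{equation}
The left-hand side is the work done by the external agent per unit displacement.
This justifies calling $\delta M$ the static energy.

Finally, we set $\mathcal{J}=0$ and choose $x_{a}(s)=(1+s)x_{a}$. The left-hand side
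of (\ref{eq:work}) vanishes, while the right-hand side is strictly negative by
(\ref{eq:virial}). We conclude that \emph{for $\beta=-\beta_{0}$ and $N\geq2$ the
source-free first-order equations have no admissible solution, whatever the
positions, the magnitudes of the charges and the signs $\beta_{\pm}$}.

\section{Discussion}
\label{sec-discussion}

We have obtained the static energy of the 4-charge multi-center black holes at first
order in $\alpha'$, for all the choices of signs. Together with the solutions of
Ref.~\cite{ORZ}, our results decide which of them survive at this order: those with
$N\geq2$ do so if and only if $\beta=\beta_{0}$. Eq.~(\ref{eq:local}) explains why
the ways of breaking supersymmetry distinguished in Ref.~\cite{CORZ} behave so
differently. Reversing the momentum does not affect the corrected Lagrangian at
all. Reversing the orientation of the KK monopoles relative to the 5-branes turns on
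$W^{+}$. The same equation shows that the Lagrangian is a total derivative for a
flat base, consistently with the uncorrected mass of the 5-dimensional black holes.

For $\beta=-\beta_{0}$, the inequalities (\ref{eq:bounds}) strengthen the test of
the WGC performed in Ref.~\cite{CORZ}. Since $M_{0}$ is additive, they say that any
splitting of a black hole into members of this family lowers the energy, at any
separation, and that no static configuration is bound. Likewise,
Eq.~(\ref{eq:virial}) shows that the repulsion expected from the RFC holds at all
distances and for unequal black holes. These are statements about energy, not about
decay rates; fragmentation lowers the leading-order entropy. For $N\geq3$ the
potential is not a sum over pairs, and what we have proved is its decrease under
overall dilations.

The curvature remains small as the centers approach each other. Indeed, with
$\rho=\min_{a}r_{a}$, we have $|\nabla\log\cZ|\leq1/\rho$ for each harmonic function
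and $\cZ_{0}\cH\geq(\min q_{0}^{a})(\min q^{a})/\rho^{2}$, and second derivatives are
bounded in the same way. The string-frame curvature is thus small in string units,
for all positions, when $\alpha'\ll(\min q_{0}^{a})(\min q^{a})$.

Our analysis is restricted to string tree level and to first order in $\alpha'$. We
have not constructed the corrected fields of the externally supported
configurations, which were not needed. The non-existence result concerns
perturbations of (\ref{eq:solution}) that keep the horizons extremal: a
non-extremality parameter of order $\sqrt{\alpha'}$ would enter $\Phi_{1}$ as
$r_{a}^{-2}$, which is just outside the admissible class. We have also said nothing
about stationary solutions with dipole charges or angular momentum, such as those of
Ref.~\cite{Bena}. It would be interesting to know whether the forces that vanish at
first order for $\beta=\beta_{0}$ and $\beta_{+}=-\beta_{-}$ appear at higher orders,
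and with which sign.

\appendix

\section{Boundary terms}
\label{app-boundary}

Let $v_{a}=dx_{a}/ds$, and let $v$ be a smooth, compactly supported vector field on
$\mathbb{R}^{3}$ which equals $v_{a}$ near $x_{a}$. We pull back the family
$\Phi_{0}(s)$ by diffeomorphisms generated by $v$, so that the centers stay at fixed
coordinate positions. A dot denotes the resulting derivative
$\partial_{s}+\pounds_{v}$. For the harmonic functions,
\begin{equation}
\dot\cH=\sum_{a}(v-v_{a})\cdot\nabla\frac{q^{a}}{r_{a}}\,,
\end{equation}
and similarly for $\cZ_{0,\pm}$. These variations are smooth on all of
$\mathbb{R}^{3}$ and are $\cO(r^{-2})$ at infinity.

Next, let $\mathcal{F}=\star_{3}d\cH$ and $\mathcal{F}_{0}=\star_{3}d\cZ_{0}$. By
Cartan's formula, $\dot{\mathcal{F}}=d\eta$ and $\dot{\mathcal{F}}_{0}=d\eta_{0}$,
where
\begin{equation}
\eta=\sum_{a}\iota_{v-v_{a}}\star_{3}d\frac{q^{a}}{r_{a}}\,,\qquad
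\eta_{0}=\sum_{a}\iota_{v-v_{a}}\star_{3}d\frac{q_{0}^{a}}{r_{a}}\,.
\end{equation}
These 1-forms are also smooth on $\mathbb{R}^{3}$ and $\cO(r^{-2})$ at infinity. We
may therefore choose the gauge
\begin{subequations}
\begin{align}
\dot\chi&=\beta\,\eta\,,\\
\dot B&=-\varepsilon\,\frac{\dot\cZ_{-}}{\cZ_{-}}\,e^{-}\wedge e^{+}
+\beta_{0}\,\eta_{0}\wedge(dw+\chi)+\star_{3}d\psi\,,
\end{align}
\end{subequations}
where $\psi$ is the Newtonian potential that solves
\begin{equation}
\Delta\psi\;d^{3}x=\beta_{0}\beta\left(\eta_{0}\wedge\mathcal{F}
+\eta\wedge\mathcal{F}_{0}\right).
\end{equation}
Direct differentiation shows that $d\dot B=\dot H^{(0)}$. The source of $\psi$ is
$\cO(r_{a}^{-2})$ at the centers and $\cO(r^{-4})$ at infinity, so $\nabla\psi$ is
$\cO(r_{a}^{-1})$ and $\cO(r^{-2})$, respectively. This defines
$\xi=(\dot e^{A},\dot B,\dot\phi)$ globally outside the horizons.

Near a center we have $\dot\cZ/\cZ=\cO(r_{a})$ for the four harmonic functions,
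$dx^{i}=\cO(r_{a})\,e^{i}$ and $dw+\chi=\cO(1)\,e^{4}$. It follows that all the frame
components of $\xi$ are $\cO(r_{a})$, and so are those of $\dot H^{(0)}$ and of the
frame derivatives of $\dot e^{A}$, $\dot\phi$ and $\dot H^{(0)}$. At infinity
$\xi=\cO(r^{-2})$, while $\dot H^{(0)}$ and the derivatives of $\dot e^{A}$ and
$\dot\phi$ are $\cO(r^{-3})$. No other derivatives of $\dot B$ are needed, because
the action contains $B$ only through $dB$.

The current $\theta_{1}$ is linear in $\xi$ and its derivatives. The current $\varpi$
is bilinear in $\xi$ and $\Phi_{1}$, with at most one derivative in each term. In
both cases the coefficients are $\sqrt{-g}\,e^{-2\phi}$ times polynomials in the
frame components of $\Omega$, $H^{(0)}$, $d\phi$ and their derivatives. These
polynomials are bounded near the centers. The volume of the hypersurface
$r_{a}=\text{const}$, weighted with $e^{-2\phi}$ and taken per unit time, is
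proportional to
\begin{equation}
\frac{\cZ_{-}}{\cZ_{0}}\cdot\frac{1}{\cZ_{-}}\cdot
r_{a}^{2}\,\cZ_{0}\cH\cdot\sqrt{\frac{\cZ_{0}}{\cH}}=\cO(r_{a})\,.
\end{equation}
The flux of $\theta_{1}$ through it is thus $\cO(r_{a}^{2})$. The flux of $\varpi$ is
$\cO(r_{a}^{2})\,o(r_{a}^{-2})$. Both tend to zero.

On a large sphere, each term of $\theta_{1}$ contains a factor $\cO(r^{-2})$ from the
background and another from $\xi$, so its flux is $\cO(r^{-2})$. In $\varpi$, the
terms with a derivative of $\Phi_{1}$ are $o(r^{-2})$ and the others are
$\cO(r^{-3})$, so its flux also tends to zero. The time derivatives in
(\ref{eq:green}) vanish because everything is independent of $t$.

Finally, the same estimates show that $d\ell_{1}/ds$ is $\cO(r_{a}^{-1})$ near the
centers and $\cO(r^{-6})$ at infinity, locally uniformly in $s$. Hence
$\int d^{9}x\,d\ell_{1}/ds=dL_{1}/ds$, which completes the proof of
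Eq.~(\ref{eq:work}).

\end{document}
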